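\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The optimal cutoff window for the non-backtracking random walk on all Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the non-backtracking random walk on every Ramanujan graph has cutoff with a bounded window, whatever the girth, and we determine the worst possible mixing time up to an additive constant. We also prove the variance conjecture of Nestoridi and Sarnak at all times before the cutoff window and, to any given precision, at all but boundedly many later times.
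\end{abstract}

\section{Introduction}

Let $d=p+1\ge 3$ be fixed, let $X$ be a simple $d$-regular graph on $n$ vertices, and put $L=\log_p n$. We call $X$ Ramanujan if all of its adjacency eigenvalues other than $\lambda_0=d$ have absolute value at most $2\sqrt p$. Write $K_t(x,y)$ for the number of non-backtracking walks with $t$ steps from $x$ to $y$. For $t\ge1$ there are $N(t)=(p+1)p^{t-1}$ such walks from $x$, and we set $N(0)=1$. The non-backtracking random walk (NBRW) has law $P^t(x,y)=K_t(x,y)/N(t)$. Its distance from equilibrium is
\[
d_x(t)=\frac12\sum_{y\in X}\Big|P^t(x,y)-\frac1n\Big|,\qquad d(t)=\max_{x\in X}d_x(t).
\]
We let $t_x(\eps)$ and $t_{mix}(\eps)$ be the first times at which $d_x(t)\le\eps$ and $d(t)\le\eps$, respectively. Since the walk has at most $N(t)$ possible endpoints,
\begin{equation}\label{trivial}
d_x(t)\ge 1-N(t)/n .
\end{equation}
Cutoff therefore cannot come before time $L$. It occurs at $L$ with a bounded window if $\limsup_{n} d(\lfloor L\rfloor+c)\to0$ as $c\to\infty$.

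Lubetzky and Sly \cite{LS} obtained a bounded window for random regular graphs. Lubetzky and Peres \cite{LP} proved cutoff at $L$ on all Ramanujan graphs, with a window of order $\log\log n$. Nestoridi and Sarnak \cite{NS} showed that the window is bounded on Ramanujan graphs of girth at least $\delta L$, such as those of \cite{LPS}. For these graphs they proved that
\[
t_{mix}(\eps)\le \log_p n+2\log_p\eps^{-1}+2\log_p(2+20\delta^{-1}).
\]
Our first result removes the hypothesis on the girth.

\begin{theorem}\label{main}
Let $X$ be any Ramanujan graph and let $t=L+s$ be an integer with $s>0$. Then
\[
d(t)\le \Big(2+\frac s2\Big)p^{-s/2},\qquad\text{and}\qquad d(t)\le 6\sqrt{s+2}\;p^{-s/2}\quad\text{if } s\le L-1 .
\]
In particular, the NBRW on any sequence of Ramanujan graphs has cutoff at $\log_pn$ with a bounded window. For $0<\eps\le 1/e$ and $n$ large in terms of $\eps$ and $d$,
\[
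t_{mix}(\eps)\le \log_p n+2\log_p\eps^{-1}+\log_p\log\eps^{-1}+11 .
\]
\end{theorem}

The double logarithm does not appear in \cite{NS}. Without a girth condition it is necessary, and Theorem \ref{main} is optimal up to the additive constant.

\begin{theorem}\label{sharp}
For every $d\ge3$ there is a constant $C$ with the following property. For every $0<\eps\le1/e$ there are arbitrarily large $d$-regular Ramanujan graphs with
\[
t_{mix}(\eps)\ge \log_p n+2\log_p\eps^{-1}+\log_p\log\eps^{-1}-C .
\]
\end{theorem}

This delay can only affect a few starting points. In the remaining statements $n$ is large, implied constants depend only on $d$, and
\[
\Delta=(\log L)^3/L .
\]

\begin{theorem}\label{typical}
In any Ramanujan graph, all but $O(\Delta n)$ vertices $x$ satisfy $d_x(t)\le\sqrt{n/p^t}$ for all $1\le t\le 3L$. For these $x$ and all $n^{-1/2}\le\eps<1$,
\[
t_x(\eps)\le\lceil\log_p n+2\log_p\eps^{-1}\rceil .
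\]
If $X$ is vertex-transitive, there are no exceptional vertices.
\end{theorem}

Up to rounding, this is the bound that Nestoridi and Sarnak derive from a conjecture about the variance. Set
\[
W_x(t)=\sum_{y}\Big(K_t(x,y)-\frac{N(t)}n\Big)^2,\qquad W(t)=\frac1n\sum_xW_x(t).
\]
Conjecture 1.8 of \cite{NS} says that $W(t)\sim N(t)$ for $t<2L$ along any sequence of Ramanujan graphs. This is shown in \cite{NS} for graphs of logarithmic girth $g$ and $t<g/5$. Sarnak and Zubrilina \cite{SZ} proved it for supersingular isogeny graphs and $t<(2-\delta)L$. We prove the following for general Ramanujan graphs.

\begin{theorem}\label{variance}
Every Ramanujan graph satisfies
\begin{enumerate}
\item[(i)] $\displaystyle \frac{W(t)}{N(t)}=1+O\Big(\frac1{L-t}+\Delta\Big)$ for $1\le t<L$;
\item[(ii)] $W(t)\le(2+O(\Delta))N(t)$ for $1\le t\le 3L$;
\item[(iii)] $\displaystyle\sum_{1\le t\le 3L}\Big(\frac{W(t)}{N(t)}-1\Big)^2\ll1$.
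\end{enumerate}
\end{theorem}

Thus the conjecture holds whenever $L-t\to\infty$. In its whole range, it holds with relative error at most $\delta$ at all but $O(\delta^{-2})$ times.

\begin{remark}
We do not prove the conjecture at the remaining times. If the girth exceeds $2t$, then $W(t)=N(t)(1-N(t)/n)$. Extending (i) to an asymptotic formula at $t=L-O(1)$ would therefore show that Ramanujan graphs cannot have girth $2L-O(1)$, that is, cannot come within a constant factor of the Moore bound. We know of no method that excludes such graphs; see \cite{Ga} for the state of that problem.
\end{remark}

Theorems \ref{typical} and \ref{variance} rest on a bound for the number of eigenvalues near $\pm2\sqrt p$. Write the nontrivial eigenvalues as $\lambda_j=2\sqrt p\cos\theta_j$ with $\theta_j\in[0,\pi]$. Ab\'ert, Glasner and Vir\'ag \cite{AGV} proved that their distribution tends to the Kesten measure, which gives mass of order $\eta^3$ to the set $\{\sin\theta\le\eta\}$. We show that this order of vanishing persists almost down to the scale $1/L$.

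\begin{theorem}\label{edge}
In any Ramanujan graph, $\#\{j\ne0:\sin\theta_j\le\eta\}\ll\eta^3n$ for all $\eta\ge100(\log L)/L$.
\end{theorem}

As in \cite{ABLS,NS}, we express the walk through Chebyshev polynomials in the adjacency matrix. The $\ell^2$ bound for $P^t$ loses a factor of $t$ at the edge of the spectrum. The key point for Theorem \ref{main} is that the combination $P^t-p^{-m}P^{t-2m}$ loses only a factor of $m$, while the subtracted term is small in $\ell^1$. The bounded window needs nothing more, and is proved in Section \ref{window}. The only deep external result that we use is the theorem of Huang, McKenzie and Yau \cite{HMY} on random regular graphs, and it enters only in Theorem \ref{sharp}.

\section{Preliminaries}

Let $X$ be Ramanujan, with adjacency matrix $A$ and orthonormal eigenfunctions $f_0,\dots,f_{n-1}$, where $f_0$ is constant. Put $H=A/(2\sqrt p)$, whose trivial eigenvalue is $\omega=(p+1)/(2\sqrt p)$. Define measures on $[0,\pi]$ by
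\[
\mu_x=\sum_{j\ne0}f_j(x)^2\delta_{\theta_j},\qquad \mu=\frac1n\sum_x\mu_x=\frac1n\sum_{j\neq0}\delta_{\theta_j}.
\]
Each has mass $1-1/n$. Inside integrals, polynomials are evaluated at $\cos\theta$. For a real polynomial $F$, the rows of $F(H)$ sum to $F(\omega)$, and
\begin{equation}\label{parseval}
\sum_y\Big(F(H)(x,y)-\frac{F(\omega)}n\Big)^2=\sum_yF(H)(x,y)^2-\frac{F(\omega)^2}{n}=\int F^2\,d\mu_x .
\end{equation}

The Chebyshev polynomials are $T_\ell(\cos\theta)=\cos\ell\theta$ and $U_\ell(\cos\theta)=\sin((\ell+1)\theta)/\sin\theta$. In particular $U_{-1}=0$ and $U_{-2}=-1$. For $\ell\ge0$ we have $T_\ell(\omega)\ge p^{\ell/2}/2$ and $0<U_\ell(\omega)\le2p^{\ell/2}$. We use the standard identity \cite[Section 1.4]{DSV}
\begin{equation}\label{S}
S_\ell:=\sum_{0\le j\le\ell/2}K_{\ell-2j}=p^{\ell/2}U_\ell(H).
\end{equation}
It shows that $U_\ell(H)$ has nonnegative entries. With $R_t=U_t-p^{-1}U_{t-2}$, it also gives
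\begin{equation}\label{Pt}
P^t=\frac p{p+1}\,p^{-t/2}R_t(H)\quad(t\ge0),\qquad W_x(t)=p^t\int R_t^2\,d\mu_x\quad(t\ge1).
\end{equation}
Since $R_t\sin\theta$ is the imaginary part of $e^{i(t+1)\theta}(1-p^{-1}e^{-2i\theta})$, we have
\begin{equation}\label{Rbound}
R_t^2\le\frac{(1-1/p)^2}{\sin^2\theta}+\frac4p,\qquad\text{and also}\qquad |R_t|\le2(t+1).
\end{equation}
Finally, set
\[
V_x(m)=\int U_{m-1}^2\,d\mu_x\le m^2,\qquad b_i(x)=U_{2i}(H)(x,x)=p^{-i}S_{2i}(x,x)\ge p^{-i}.
\]
From $U_{m-1}^2=U_0+U_2+\dots+U_{2m-2}$ and \eqref{parseval} we get
\begin{equation}\label{Vb}
\sum_{i<m}b_i(x)=\sum_yU_{m-1}(H)(x,y)^2=V_x(m)+\frac{U_{m-1}(\omega)^2}n .
\end{equation}

\section{The mixing time from the worst starting point}

\subsection{The bounded window}\label{window}

\begin{lemma}\label{recursion}
For $m\ge1$, $t\ge2m$ and every $x\in X$,
\[
d_x(t)\le p^{-m}d_x(t-2m)+\sqrt{n\,p^{-t}\,V_x(m)} .
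\]
\end{lemma}

\begin{proof}
The formula for a difference of sines gives $U_k-U_{k-2m}=2T_{k-m+1}U_{m-1}$. Applying it with $k=t$ and $k=t-2$ in \eqref{Pt}, we get $P^t-p^{-m}P^{t-2m}=F(H)$, where
\[
F=\frac{2p}{p+1}\,p^{-t/2}\big(T_{t-m+1}-p^{-1}T_{t-m-1}\big)U_{m-1}.
\]
On $[-1,1]$ we have $|F|\le2p^{-t/2}|U_{m-1}|$, and comparing row sums gives $F(\omega)=1-p^{-m}$. By \eqref{parseval}, the function
\[
y\mapsto\Big(P^t(x,y)-\frac1n\Big)-p^{-m}\Big(P^{t-2m}(x,y)-\frac1n\Big)
\]
has $\ell^2$ norm at most $2p^{-t/2}V_x(m)^{1/2}$. Its $\ell^1$ norm is at most $\sqrt n$ times this, and the lemma follows from the triangle inequality.
\end{proof}

Let $t=L+s$ with $s>0$, and take $m=\lceil s/2\rceil$. The integer $t-2m$ exceeds $L-2>-1$, so the lemma applies. As $d_x(t-2m)\le1$, it gives
\begin{equation}\label{key}
d_x(L+s)\le\big(1+V_x(m)^{1/2}\big)p^{-s/2}.
\end{equation}
Since $V_x(m)^{1/2}\le m\le1+s/2$, this is the first inequality of Theorem \ref{main}.

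\subsection{Chebyshev polynomials and closed walks}

To reach the optimal bound we must replace $V_x(m)\le m^2$ by $V_x(m)\ll m$. Let $\Omega_r=\{y:S_r(x,y)>0\}$, so that $\Omega_r\subset\Omega_{r+2}$. The next lemma is a version of the familiar volume bound from Chebyshev polynomials of the first kind \cite{LPS,NS,Al}.

\begin{lemma}\label{volume}
For $0\le r\le L$ we have $|\Omega_r|\ge p^r/5$.
\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Since $2T_r=U_r-U_{r-2}$, the function $T_r(H)(x,\cdot)$ is supported on $\Omega_r$. Cauchy--Schwarz and \eqref{parseval} give $T_r(\omega)^2\le|\Omega_r|\,(1+T_r(\omega)^2/n)$. Hence $|\Omega_r|^{-1}\le4p^{-r}+n^{-1}\le5p^{-r}$.
\end{proof}

\begin{lemma}\label{linear}
If $2\ell+1\le L$, then $\sum_{i\le\ell}b_i(x)\le54(\ell+1)$ for every $x$.
\end{lemma}

\begin{proof}
Write $b_i=b_i(x)$ and $Z(\ell)=\sum_{i\le\ell}b_i\ge1$. We bound $Z(2\ell)$ from both sides. The identity $U_{2\ell+1}=2T_{\ell+1}U_\ell$ and \eqref{Vb} give
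\begin{equation}\label{doubling}
Z(2\ell)\le Z(2\ell+1)\le4Z(\ell)+4p^{2\ell+1}/n\le8Z(\ell).
\end{equation}

Suppose that $y\in\Omega_{2j}$ with $j\le\ell$, and fix a non-backtracking walk from $x$ to $y$ of even length at most $2j$. Append it to a non-backtracking walk from $x$ to $x$ and cancel the backtracks. This operation is injective, so $S_{2\ell}(x,y)\ge S_{2\ell-2j}(x,x)$. Put
\[
c_j=S_{2\ell-2j}(x,x)^2=p^{2\ell-2j}b_{\ell-j}^2\quad(0\le j\le\ell),\qquad c_{\ell+1}=0.
\]
The $c_j$ are nonincreasing and the sets $\Omega_{2j}$ are nested. Therefore
\[
S_{2\ell}(x,y)^2\ge\sum_{j=0}^\ell(c_j-c_{j+1})\mathbf 1_{\Omega_{2j}}(y).
\]
We sum over $y$, apply Lemma \ref{volume}, and sum by parts:
\[
p^{2\ell}Z(2\ell)\ge\frac15\sum_{j=0}^\ell(c_j-c_{j+1})p^{2j}\ge\frac{1-p^{-2}}5\sum_{j=0}^\ell c_jp^{2j}\ge\frac3{20}\,p^{2\ell}\sum_{i=0}^\ell b_i^2 .
\]
By Cauchy--Schwarz, $Z(2\ell)\ge3Z(\ell)^2/(20(\ell+1))$. Comparing with \eqref{doubling} gives $Z(\ell)\le\frac{160}3(\ell+1)$.
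\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality was proved above. If $s\le L-1$, then $m=\lceil s/2\rceil$ satisfies $2m-1\le L$. By \eqref{Vb} and Lemma \ref{linear}, $V_x(m)\le54m\le27(s+2)$, and \eqref{key} gives the second inequality.

Now let $a=\log\eps^{-1}\ge1$, and choose $s$ with $L+s\in\mathbb Z$ and
\[
10\le s-2\log_p\eps^{-1}-\log_pa<11 .
\]
Then $s+2\le17a$, and $s\le L-1$ for large $n$. Hence $d(L+s)\le6\sqrt{17}\,p^{-5}\eps<\eps$.
\end{proof}

\section{The eigenvalues near the edge}

In this section $n$ is large, $\eta_0=100(\log L)/L$ and $\eta_0\le\eta\le1$. We study
\[
J_x(\eta)=\int\frac{d\mu_x}{\sin^2\theta+\sinh^2\eta}.
\]
For the Kesten measure and $\eta=0$, this integral equals $J_*=2p/(p-1)$.

\begin{lemma}\label{J}
We have $\frac1n\sum_x|J_x(\eta)-J_*|\ll\eta$.
\end{lemma}

On the tree, the resolvent satisfies a quadratic equation whose two roots meet at $2\sqrt p$. An approximate form of this equation drives the local law for random regular graphs \cite{BHY}. We show that on any Ramanujan graph it survives as an inequality, which is enough to pin down the resolvent near the double root. A related comparison of Gaussian fields on graphs with those on trees appears in \cite{CS}.

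\subsection{The resolvent}

Put $\lambda=2\sqrt p\cosh\eta$ and
\[
G(x,y)=\sum_{j\ne0}\frac{f_j(x)f_j(y)}{\lambda-\lambda_j},\qquad g_x=G(x,x).
\]
Then $1\ll g_x\ll L^2$. For $|h|\le\cosh(\eta/2)$ we have $|U_k(h)|\le(k+1)e^{k\eta/2}$ and
\begin{equation}\label{series}
\frac1{\lambda-2\sqrt p\,h}=\frac1{\sqrt p}\sum_{k\ge0}e^{-(k+1)\eta}U_k(h).
\end{equation}
Let $r=\lfloor L/2\rfloor$. The terms with $k>r$ contribute $O(\eta^{-2}e^{-r\eta/4})=O(L^{-10})$. Also $\sum_{k\le r}U_k(\omega)/n\ll n^{-3/4}$. Therefore
\begin{equation}\label{Gseries}
G(x,y)=\frac1{\sqrt p}\sum_{k\le r}e^{-(k+1)\eta}U_k(H)(x,y)+O(L^{-10}).
\end{equation}
In the same way, the even part of \eqref{series} gives
\[
J_x(\eta)=\frac2{\cosh\eta}\sum_{2i\le r}e^{-(2i+1)\eta}b_i(x)+O(L^{-10}).
\]
We now use, in turn, the bound $b_i(x)\ge p^{-i}$, the nonnegativity of the terms in \eqref{Gseries}, and Lemma \ref{linear} with summation by parts. They give
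\begin{equation}\label{three}
J_x(\eta)\ge J_*-O(\eta),\qquad J_x(\eta)\le2\sqrt p\,g_x+O(L^{-10}),\qquad J_x(\eta)\ll\eta^{-1}.
\end{equation}

\begin{lemma}\label{correlation}
Let $\varphi(\gamma)=\sqrt{\gamma^2+1/4}-1/2$. If $x$ and $y$ are adjacent, then
\[
G(x,y)\ge\varphi(\sqrt{g_xg_y})-O(L^{-8}).
\]
\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $r+1$ about $x$, and let $A_B$ be the restriction of $A$ to $B$. Splitting a function supported on $B$ into its mean and the rest, we get
\[
\|A_B\|\le2\sqrt p+d|B|/n\le2\sqrt p\cosh(\eta/2),
\]
because $|B|\ll\sqrt n$. So \eqref{series} applies to $G_B=(\lambda-A_B)^{-1}$. Walks of length at most $r$ from $x$ or $y$ stay in $B$. By \eqref{Gseries}, $G_B$ and $G$ therefore agree on $\{x,y\}\times\{x,y\}$ up to $O(L^{-10})$.

The matrices $G_B$ and $(\lambda-A_{B\setminus\{x,y\}})^{-1}$ have nonnegative entries, by their Neumann series. The Schur complement formula then shows that the inverse of the $2\times2$ submatrix of $G_B$ on $\{x,y\}$ has off-diagonal entry at most $-1$. This means that
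\[
G_B(x,y)\ge G_B(x,x)G_B(y,y)-G_B(x,y)^2 .
\]
As $G_B(x,y)\ge0$, we get $G_B(x,y)\ge\varphi\big(\sqrt{G_B(x,x)G_B(y,y)}\big)$. The lemma follows because $\varphi$ is $1$-Lipschitz and $1\ll g_x,g_y\ll L^2$.
\end{proof}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Lemma \ref{J}]
The diagonal entries of $(\lambda-A)G$ give
\[
\lambda g_x=1-\frac1n+\sum_{y\sim x}G(x,y).
\]
Let $\E$ denote the average over directed edges $(x,y)$, and write $g_x=\gamma e^\tau$ and $g_y=\gamma e^{-\tau}$. We divide by $g_x$, average, and apply Lemma \ref{correlation}. By the symmetry between $x$ and $y$, the result is
\[
\lambda+O(L^{-8})\ge\E\Big[\frac{1+d\varphi(\gamma)}{g_x}\Big]=\E\Big[\frac{1+d\varphi(\gamma)}\gamma\cosh\tau\Big].
\]
Substitute $\gamma=\zeta/(1-\zeta^2)$ with $0<\zeta<1$. Then $\varphi(\gamma)=\zeta^2/(1-\zeta^2)$, and
\[
\frac{1+d\varphi(\gamma)}\gamma=\frac1\zeta+p\zeta\ge2\sqrt p+p(\zeta-p^{-1/2})^2 .
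\]
Since $\lambda-2\sqrt p\ll\eta^2$ and $\cosh\tau\ge1+\tau^2/2$, it follows that
\[
\E\big[(\zeta-p^{-1/2})^2+\tau^2\big]\ll\eta^2 .
\]
Now $g_x=e^\tau\zeta/(1-\zeta^2)$ is a smooth function of $(\zeta,\tau)$ near $(p^{-1/2},0)$, where its value is $g_*=\sqrt p/(p-1)$. So $\beta_x=\min(1,|g_x-g_*|)$ satisfies $\frac1n\sum_x\beta_x^2\ll\eta^2$.

Note that $2\sqrt p\,g_*=J_*$. If $\beta_x<1$, the first two bounds in \eqref{three} give $|J_x(\eta)-J_*|\ll\eta+\beta_x$. If $\beta_x=1$, the third gives $|J_x(\eta)-J_*|\ll\eta^{-1}$. In both cases $|J_x(\eta)-J_*|\ll\eta+\beta_x^2/\eta$, and we average over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
We may assume that $\eta\le1/2$. The integrand of $J_x(\eta)-J_x(2\eta)$ is positive, and it is $\gg\eta^{-2}$ where $\sin\theta\le\eta$. By Lemma \ref{J},
\[
\mu(\sin\theta\le\eta)\ll\frac{\eta^2}n\sum_x\big(J_x(\eta)-J_x(2\eta)\big)\ll\eta^3 .\qedhere
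\]
\end{proof}

\section{The variance}

Let $\mathcal E=\{\theta:\sin\theta\le\eta_0\}$. Define $\sigma_x$ to be the restriction of $(\sin\theta)^{-2}\mu_x$ to the complement of $\mathcal E$. Write $\|\sigma_x\|$ for its mass, and put $\sigma=\frac1n\sum_x\sigma_x$.

Theorem \ref{edge} and a dyadic decomposition give $\sigma(\sin\theta\le\eta)\ll\eta$ for every $\eta>0$. Consequently
\begin{equation}\label{sigma}
L^2\mu(\mathcal E)\ll\Delta,\qquad\int\min\Big(1,\frac1{k^2\sin^2\theta}\Big)d\sigma\ll\frac1k\quad(k\ge1).
\end{equation}
Moreover,
\[
\big|\|\sigma_x\|-J_x(\eta_0)\big|\ll\eta_0^{-2}\mu_x(\mathcal E)+\eta_0^2\int(\sin\theta)^{-2}d\sigma_x .
\]
The right side has average $O(\eta_0)$, by \eqref{sigma} with $k=1/\eta_0$. Lemma \ref{J} therefore gives
\begin{equation}\label{mass}
\frac1n\sum_x\big|\|\sigma_x\|-J_*\big|\ll\eta_0\ll\Delta .
\end{equation}

\subsection{Typical starting points}

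\begin{proof}[Proof of Theorem \ref{typical} and Theorem \ref{variance}(ii)]
By \eqref{Pt} and \eqref{Rbound}, for $1\le t\le3L$,
\[
p^{-t}W_x(t)\le(1-1/p)^2\|\sigma_x\|+\frac4p+O\big(L^2\mu_x(\mathcal E)\big).
\]
We have $(1-1/p)^2J_*+4/p=2(p+1)/p=2p^{-t}N(t)$. By \eqref{sigma} and \eqref{mass}, it follows that
\[
W_x(t)\le(2+e_x)N(t),\qquad \frac1n\sum_xe_x\ll\Delta ,
\]
where $e_x$ is a constant multiple of $\big|\|\sigma_x\|-J_*\big|+L^2\mu_x(\mathcal E)$ and does not depend on $t$. Averaging over $x$ proves Theorem \ref{variance}(ii).

By Markov's inequality, $e_x\le2$ for all but $O(\Delta n)$ vertices. If $X$ is vertex-transitive, then $e_x$ is constant and there are no exceptions. When $e_x\le2$, Cauchy--Schwarz gives $4d_x(t)^2\le nW_x(t)/N(t)^2\le4n/p^t$.
\end{proof}

\subsection{The conjecture of Nestoridi and Sarnak}

Let $V(m)=\frac1n\sum_xV_x(m)$, and let
\[
E(m)=V(m)-\frac p{p-1}(1-p^{-m})
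\]
be its deviation from the value on the tree. Since $U_tU_{t-2}=U_{t-1}^2-1$, we have
\[
R_t^2=U_t^2-\frac2p\big(U_{t-1}^2-1\big)+p^{-2}U_{t-2}^2 .
\]
Integrating against $\mu$ gives, for $t\ge1$,
\begin{equation}\label{WE}
\frac{W(t)-N(t)}{p^t}=E(t+1)-\frac2pE(t)+\frac1{p^2}E(t-1)-\frac2{pn}.
\end{equation}
Put $\hat\sigma(m)=\int\cos(2m\theta)\,d\sigma$. By \eqref{sigma}, $V(m)=\int\sin^2(m\theta)\,d\sigma+O(\Delta)$ for $0\le m\le3L+1$. With \eqref{mass}, this gives in the same range
\begin{equation}\label{Esigma}
E(m)=\frac{p^{1-m}}{p-1}-\frac12\hat\sigma(m)+O(\Delta).
\end{equation}

\begin{lemma}\label{small}
For $0\le m\le L-4$ we have $|E(m)|\ll(L-m)^{-1}+\Delta$.
\end{lemma}

\begin{proof}
By \eqref{Vb}, the quantity
\[
E^+(m):=E(m)+\frac{U_{m-1}(\omega)^2}n=\frac1n\sum_x\sum_{i<m}\big(b_i(x)-p^{-i}\big)
\]
is nonnegative and nondecreasing in $m$. It differs from $E(m)$ by $O(p^{m-L})$. Let $k=\lfloor(L-m)/4\rfloor$. Then $E^+(m)$ is at most the average of $E^+(m+i+j)$ over $0\le i,j<k$.

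We evaluate this average with \eqref{Esigma}. The average of $\cos(2(m+i+j)\theta)$ has absolute value at most $\min(1,(k\sin\theta)^{-2})$. By \eqref{sigma}, the average of $\hat\sigma(m+i+j)$ is therefore $O(1/k)$. The average of $p^{-m-i-j}$ is $O(k^{-2})$. Hence
\[
0\le E^+(m)\ll k^{-1}+\Delta+p^{-(L-m)/2},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}(i) and (iii)]
Part (i) follows from \eqref{WE} and Lemma \ref{small} when $t\le L-5$, and from (ii) otherwise.

For (iii) we use Wiener's majorant argument. Let $k=\lfloor L/2\rfloor$. Lemma \ref{small} and \eqref{Esigma} give $|\hat\sigma(j)|\ll p^{-|j|}+\Delta$ for $|j|<k$. Let $\tilde\sigma$ be the even extension of $\sigma$ to $[-\pi,\pi]$ with the same mass, and let $\Phi_k\ge0$ be the Fej\'er kernel. For every integer $m$,
\[
\sum_{|j|<k}\Big(1-\frac{|j|}k\Big)\hat\sigma(m+j)^2=\iint e^{2im(\theta-\theta')}\Phi_k(2\theta-2\theta')\,d\tilde\sigma(\theta)\,d\tilde\sigma(\theta').
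\]
The right side is largest at $m=0$, where the left side is $O(1+L\Delta^2)=O(1)$. A bounded number of intervals $|j-m|\le k/2$ cover $[0,3L+1]$. So $\sum_{0\le m\le3L+1}\hat\sigma(m)^2\ll1$, and (iii) follows from \eqref{Esigma} and \eqref{WE}.
\end{proof}

\section{The lower bound}

We prove Theorem \ref{sharp} by implanting a subgraph that has almost as many closed walks as the Ramanujan condition allows. Implanting subgraphs in expanders goes back to Kahale \cite{Ka}, and our use of tree extensions follows Alon and Wei \cite{AW} and Dong and McKenzie \cite{DM}. Those constructions allow an error $o(1)$ in the eigenvalues, whereas here the Ramanujan bound must be kept exactly.

\subsection{Nearly critical subgraphs}

Let $u=p^{-1/2}$. For a finite simple graph $\Gamma$ with all degrees at most $d$ and with degree matrix $D_\Gamma$, put
\[
\B_\Gamma(w)=I-wA_\Gamma+w^2(D_\Gamma-I),\qquad\B_\Gamma=\B_\Gamma(u).
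\]
This is the matrix in the Ihara--Bass formula \cite{Ba}. In the quadratic form of $\B_\Gamma$, each vertex $a$ contributes $(1-u^2)f(a)^2$, and each edge $ab$ contributes $u^2f(a)^2+u^2f(b)^2-2uf(a)f(b)$.

A \emph{branch} is a connected graph $\Gamma$ of this kind, with a root $x$ of degree at most $p$, for which $\B_\Gamma$ is positive definite. Let $\psi$ minimize $\langle f,\B_\Gamma f\rangle$ subject to $f(x)=1$. We denote the minimum by $h(\Gamma)$, so that $\psi=h\,\B_\Gamma^{-1}\delta_x$, and we put $m(\Gamma)=\|\psi\|_2^2$.

\begin{lemma}\label{dense}
There is a constant $m_1=m_1(d)$ such that the values $h(\Gamma)$ of the branches with $m(\Gamma)\le m_1$ are dense in $(0,1-u^2)$.
\end{lemma}

\begin{proof}
Define $z=z(\Gamma)$ by $h+u^2=1/(1+z)$. Then $h>0$ means that $z<p-1$. A single vertex has $z=0$. A triangle is a branch with $h=1+u^2-2u^2/(1-u+u^2)<1-u^2$, so it has $z>0$.

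Take at most $p$ branches, with parameters $z_i$ and $m(\Gamma_i)$, and join their roots to a new root. With $f=1$ at the new root, the form is minimized by giving the old roots the values $u(1+z_i)$. The minimum is $1-u^2-u^2w$, where $w=\sum_iz_i$. So the join is a branch whenever $w<p-1$, and then
\begin{equation}\label{join}
z=\frac w{p-w},\qquad m=1+\frac1p\sum_i(1+z_i)^2m(\Gamma_i).
\end{equation}
Write $v=1/z$ and $v_*=1/(p-1)$. Joining a single branch to a new root sends $v$ to $pv-1$. Starting from the triangle, where $v>v_*$, this produces arbitrarily large $v$. Joining $p$ copies of a branch sends $v$ to $v-1$, and is allowed if $v-1>v_*$.

Put $\delta=1/(v_*+p^2)$ and $\rho=(1+\delta)^2/p<1$. Start from a branch with $v>1/\delta$ and apply $v\mapsto v-1$ for as long as this is allowed. Let $\mathcal L$ be the resulting finite family together with the single vertex. For every $w\in(0,p\delta]$, some $\Gamma_1\in\mathcal L$ satisfies
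\begin{equation}\label{net}
0<w-z(\Gamma_1)\le\delta .
\end{equation}
Indeed, for $w\le\delta$ we take the single vertex. Otherwise we take a member with $1/w<v\le1/w+1$, for which $0<w-z\le w^2\le\delta$.

Let $m_0=(1+p\max_{\mathcal L}m)/(1-\rho)$. We claim that for all $k\ge0$ and $\tau\in(0,\delta]$ there is a branch with $z\ge0$, $0<\tau-z\le\delta\rho^k$ and $m\le m_0$. For $k=0$ take the single vertex. For $k\ge1$, put $w=p\tau/(1+\tau)$, so that $\tau=w/(p-w)$, and choose $\Gamma_1$ by \eqref{net}. Let $\Gamma_2$ be given by the claim for $k-1$ with target $w-z(\Gamma_1)$, and join $\Gamma_1$ and $\Gamma_2$. The derivative of $w'\mapsto w'/(p-w')$ on $[0,w]$ is at most $\rho$. So \eqref{join} gives $0<\tau-z\le\delta\rho^k$ and $m\le1+p\,m(\Gamma_1)+\rho m_0\le m_0$, as claimed.

Thus the values $v$ of the branches with $m\le m_0$ are dense in $(v_*+p^2,\infty)$. Now apply $v\mapsto v-1$ exactly $p^2$ times. By \eqref{join}, $m$ stays bounded, and the new values of $v$ are dense in $(v_*,\infty)$. This interval corresponds to $0<h<1-u^2$.
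\end{proof}

For a branch $\Gamma$, let $K^\Gamma_\ell$ count the non-backtracking walks in $\Gamma$. The recurrences $K^\Gamma_2=A_\Gamma^2-D_\Gamma$ and $K^\Gamma_{\ell+1}=K^\Gamma_\ell A_\Gamma-K^\Gamma_{\ell-1}(D_\Gamma-I)$ for $\ell\ge2$ give
\begin{equation}\label{gen}
\sum_{\ell\ge0}K^\Gamma_\ell w^\ell=(1-w^2)\,\B_\Gamma(w)^{-1}.
\end{equation}
On $(0,u]$ the derivative of $\B_\Gamma(w)/w$ is $D_\Gamma-(1+w^{-2})I\le0$. Hence $\B_\Gamma(w)$ is positive definite for $0\le w\le u$. By Pringsheim's theorem, \eqref{gen} has radius of convergence greater than $u$. Set
\[
a_\ell=u^\ell K^\Gamma_\ell(x,x),\qquad\Lambda(r)=\sum_{0\le\ell\le r}a_\ell^2\ge1 .
\]

\begin{lemma}\label{gadget}
For every $r\ge1$ there is a branch with $\Lambda(r)\gg r$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large. If $m(\Gamma)\le m_1$, then \eqref{gen} and its derivative at $w=u$ give
\[
\sum_\ell a_\ell=\frac{1-u^2}h\ge\frac1{2h},\qquad\sum_\ell\ell a_\ell\le\|\B_\Gamma'(u)\|\,\|\B_\Gamma^{-1}\delta_x\|_2^2\le\frac{C_1}{h^2},
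\]
with $C_1=C_1(d)$. By Lemma \ref{dense} we can arrange that $4C_1/r\le h\le8C_1/r$. Then
\[
\sum_{\ell\le r}a_\ell\ge\frac1{2h}-\frac{C_1}{rh^2}\ge\frac1{4h}\gg r,
\]
and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{The host graphs}

We use two results of Huang, McKenzie and Yau \cite[Theorems 1.1 and 1.2]{HMY}. Let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be the nontrivial eigenvalues of a uniformly random simple $d$-regular graph on $n$ vertices. Put $j'=\min(j,n-j)$, and let $\gamma_j$ be the point to the right of which the Kesten measure on $[-2\sqrt p,2\sqrt p]$ has mass $j/n$.
\begin{enumerate}
\item[(a)] For any fixed $a>0$, with probability $1-o(1)$, we have $|\lambda_j-\gamma_j|\ll n^{-2/3+a}(j')^{-1/3}$ for all $j$.
\item[(b)] For a constant $c=c(d)>0$, each of $cn^{2/3}(\lambda_1-2\sqrt p)$ and $cn^{2/3}(-\lambda_{n-1}-2\sqrt p)$ converges in law to the Tracy--Widom$_1$ distribution. This distribution gives mass about $0.83$ to $(-\infty,0)$.
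\end{enumerate}

\begin{lemma}\label{host}
There are arbitrarily large $d$-regular Ramanujan graphs $Y$ with
\[
\frac1{|Y|}\sum_{j\ne0}\big(2\sqrt p-|\lambda_j|\big)^{-5/4}\ll1 .
\]
\end{lemma}

\begin{proof}
By (b) and a union bound, with probability at least $1/2$ we have $2\sqrt p-|\lambda_j|\gg n^{-2/3}$ for all $j\neq0$. So we can choose a graph that satisfies this and also (a) with $a=1/20$. The indices with $j'\le n^{1/10}$ contribute $O(n^{1/10+5/6-1})=o(1)$. For the others, $2\sqrt p-|\gamma_j|\gg(j'/n)^{2/3}$, and (a) gives the same bound for $2\sqrt p-|\lambda_j|$. Finally $\frac1n\sum_j(j'/n)^{-5/6}\ll1$.
\end{proof}

We need two further facts about a Ramanujan graph $Y$. First, by \cite{AGV}, for each fixed $k$ the ball of radius $k$ about a uniform vertex is a tree with probability $1-o(1)$. Second, for every $y\in Y$ and $1\le j\le\log_p|Y|-2$,
\begin{equation}\label{sphere}
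\#\{a\in Y:\dist(a,y)=j\}\gg p^j .
\end{equation}
To see this, let $B$ be the ball of radius $j-1$ about $y$. Then $|B|\le3p^{j-1}\le|Y|/2$, so the spectral gap forces at least $(d-2\sqrt p)|B|/2$ edges to leave $B$. Lemma \ref{volume} gives $|B|\ge p^{j-1}/5$.

\subsection{Implanting a branch}

\begin{lemma}\label{plant}
Let $\Gamma$ be a branch with root $x$, and let $s\ge0$ be an integer. There are arbitrarily large $d$-regular Ramanujan graphs $X\supset\Gamma$ such that
\[
d_x(\lfloor L\rfloor+r)\gg p^{-r/2}\Lambda(r)^{1/2}\qquad(0\le r\le s).
\]
The implied constant depends only on $d$.
\end{lemma}

\begin{proof}
Let $R\ge s+2$ be large in terms of $s$ and $d$. Give each vertex $v\in\Gamma$ exactly $d-\deg v$ new neighbours, and continue growing trees from these with $p$ children per vertex, up to distance $R$ from $\Gamma$. Call the result $\Gamma'$. Attaching a leaf $b$ to a vertex $a$ adds $(f(b)-uf(a))^2$ to the quadratic form, so $\B_{\Gamma'}$ is positive definite.

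Each vertex at distance $R$ from $\Gamma$ has $p$ unused half-edges, which we call \emph{exits}. There are $p^R$ exits beyond each edge leaving $\Gamma$. Their total number $p^R\sum_{v}(d-\deg v)$ is even, because either $p$ or $d$ is even. Fix one edge from $x$ that leaves $\Gamma$, and call the exits beyond it \emph{special}. Group the exits into pairs $(\alpha_i,\beta_i)$, $1\le i\le M$, labelled so that $\alpha_i$ is special for $i\le p^R/2$.

Take $Y$ from Lemma \ref{host}, and choose independent uniform directed edges $(a_i,b_i)$ of $Y$ for $1\le i\le M$. Delete these edges, and attach $\alpha_i$ to $a_i$ and $\beta_i$ to $b_i$. This defines $X$, with $n=|Y|+|\Gamma'|$. From now on $n\to\infty$ with $\Gamma$, $s$ and $R$ fixed. With probability $1-o(1)$ the set $\Sigma=\{a_1,b_1,\dots,a_M,b_M\}$ has $2M$ elements, and then $X$ is simple and $d$-regular.

\medskip\noindent\emph{Step 1: $X$ is Ramanujan with probability $1-o(1)$.}
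In terms of the eigenfunctions of $Y$, define
\[
G^\pm_\eta(a,b)=\sum_{j\ne0}\frac{f_j(a)f_j(b)}{2\sqrt p\cosh\eta\mp\lambda_j}\qquad(\eta\ge0).
\]
For fixed $\eta>0$, we expand by \eqref{series}. The edges $(a_i,b_i)$ are far apart and have tree neighbourhoods with probability $1-o(1)$. By \eqref{S}, the restriction of $G^\pm_\eta$ to $\Sigma$ therefore converges in probability to a block diagonal matrix, with one block for each edge. The blocks have diagonal entries $u\sum_{k\text{ even}}u^ke^{-(k+1)\eta}$ and off-diagonal entries $\pm u\sum_{k\text{ odd}}u^ke^{-(k+1)\eta}$.

The matrix $G_0^\pm-G^\pm_\eta$ is positive semidefinite. Its trace is $O(\eta^{1/2}|Y|)$, by Lemma \ref{host} and the inequality $\xi^{-1}-(\xi+\kappa)^{-1}\le\kappa^{1/4}\xi^{-5/4}$. So its entries on $\Sigma$ have expected size $O(\eta^{1/2})$. Letting $\eta\to0$, we conclude that the restriction $G^\pm_\Sigma$ of $G_0^\pm$ to $\Sigma$ converges in probability to the block diagonal matrix with blocks
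\[
\frac u{1-u^2}\begin{pmatrix}1&\pm u\\ \pm u&1\end{pmatrix}=\begin{pmatrix}\sqrt p&\mp1\\ \mp1&\sqrt p\end{pmatrix}^{-1}.
\]

If $f$ has mean zero on $Y$, then $\langle f,(2\sqrt p\mp A_Y)f\rangle\ge2\langle f,g\rangle-\langle g,G_0^\pm g\rangle$ for every $g$. We take $g=(G^\pm_\Sigma)^{-1}f|_\Sigma$. With probability $1-o(1)$ this gives, for all such $f$,
\begin{equation}\label{form}
\langle f,(2\sqrt p\mp A_Y)f\rangle\pm2\sum_if(a_i)f(b_i)\ge(\sqrt p-o(1))\sum_{a\in\Sigma}f(a)^2 .
\end{equation}
For the lower sign, \eqref{form} holds for all $f$. To see this, replace $G_0^-$ by $(2\sqrt p+A_Y)^{-1}$, which changes each entry by $O(1/n)$.

The left side of \eqref{form} is the form of $2\sqrt p\mp A$ on $Y$ with the chosen edges deleted. For each new edge $va$, with $v\in\Gamma'$ and $a\in\Sigma$, we use
\[
(\sqrt p-o(1))f(a)^2\mp2f(v)f(a)\ge-(u+o(1))f(v)^2 .
\]
Let $f$ be a function on $X$, with mean zero on $Y$ in the case of the upper sign, and let $f'$ be its restriction to $\Gamma'$. We obtain
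\begin{align*}
\langle f,(2\sqrt p\mp A_X)f\rangle&\ge\big\langle f',\big(2\sqrt p\mp A_{\Gamma'}-u(d-D_{\Gamma'})\big)f'\big\rangle-o(1)\|f'\|_2^2\\
&\ge\sqrt p\,\big\langle|f'|,\B_{\Gamma'}|f'|\big\rangle-o(1)\|f'\|_2^2\ \ge\ 0 .
\end{align*}
By the min-max principle, $X$ is Ramanujan.

\medskip\noindent\emph{Step 2: comparison with walks on $Y$.}
Let $t=\lfloor L\rfloor+r$ with $0\le r\le s$. Let $q_\alpha(k)$ be the probability that the NBRW from $x$ first leaves $\Gamma'$ at step $k$, through the exit $\alpha$. It depends only on $\Gamma'$ and vanishes for $k\le R$. We have $\sum_{\alpha,k}q_\alpha(k)=1$, because \eqref{gen} converges at $u$. After leaving $\Gamma$, the walk chooses uniformly among $p^R$ exits, so $\sum_kq_\alpha(k)\le p^{-R}$. If $\alpha$ is special, then
\begin{equation}\label{special}
q_\alpha(\ell+R+1)=K^\Gamma_\ell(x,x)/N(\ell+R+1).
\end{equation}
Let $Q_j(a,b;y)$ be the probability that the NBRW on $Y$, started at $a$ and forbidden to take its first step to $b$, is at $y$ after $j$ steps. Define
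\begin{gather*}
\xi_i(y)=\sum_{k\le t}\Big(q_{\alpha_i}(k)\,Q_{t-k}(a_i,b_i;y)+q_{\beta_i}(k)\,Q_{t-k}(b_i,a_i;y)\Big),\\
\tilde d(t)=\frac12\sum_{y\in Y}\Big|\sum_{i=1}^M\xi_i(y)-\frac1n\Big| .
\end{gather*}

After leaving $\Gamma'$, the walk on $X$ can be coupled with the corresponding walk on $Y$ until the latter returns to $\Sigma$. We bound the expected probability of a return within $t$ steps. Visits to the other chosen edges contribute $O(Mt/n)$, by independence. Returns to the endpoints of the starting edge within $j_0$ steps contribute $o(1)$ for fixed $j_0$, since $Y$ is locally a tree. By \eqref{Pt} and \eqref{Rbound} we have $Q_j\ll1/n+jp^{-j/2}$ for $j\geq 1$, so later returns contribute $O(t/n+j_0p^{-j_0/2})$. Letting $j_0\to\infty$, we find that $d_x(t)-\tilde d(t)\to0$ in probability.

\medskip\noindent\emph{Step 3: the mean of $\tilde d(t)$.}
Fix $y\in Y$. The variables $\xi_i=\xi_i(y)$ are independent. Let $\xi_i'$ be independent copies of them. By symmetrization and Khintchine's inequality,
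\begin{equation}\label{khin}
\E\Big|\sum_i\xi_i-\frac1n\Big|\ge\frac12\,\E\Big|\sum_i(\xi_i-\xi_i')\Big|\gg\E\Big(\sum_i(\xi_i-\xi_i')^2\Big)^{1/2}.
\end{equation}
If $\xi_i'\ne0$, then the corresponding edge lies within distance $t-R$ of $y$. This has probability $O(p^{s-R})$, which is at most $1/2$ for large $R$.

For $i\le p^R/2$ and $0\le\ell\le r$, put $j_\ell=t-R-1-\ell$. Let $\mathcal A_{i,\ell}$ be the event that $\dist(a_i,y)=j_\ell$, that some geodesic from $a_i$ to $y$ avoids $b_i$, and that $\xi_i'=0$. For fixed $i$ these events are disjoint, and \eqref{sphere} gives
\[
\Pr(\mathcal A_{i,\ell})\gg p^{j_\ell}/n\gg p^{r-R-\ell}.
\]
On $\mathcal A_{i,\ell}$ we have $Q_{j_\ell}(a_i,b_i;y)\ge p^{-j_\ell}$. By \eqref{special}, it follows that $\xi_i-\xi_i'\ge p^{\ell/2}a_\ell/N(t)$, where $a_\ell=u^\ell K_\ell^\Gamma(x,x)$ as before. Thus
\[
N(t)^2\sum_i(\xi_i-\xi_i')^2\ge\Xi:=\sum_{i\le p^R/2}\ \sum_{\ell\le r}p^\ell a_\ell^2\,\mathbf 1_{\mathcal A_{i,\ell}},\qquad\E\,\Xi\gg p^r\Lambda(r).
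\]
The inner sums are independent, and each is at most $p^r\Lambda(r)$. Hence $\E\,\Xi^2\ll(\E\,\Xi)^2$, and H\"older's inequality gives
\[
\E\,\Xi^{1/2}\ge(\E\,\Xi)^{3/2}(\E\,\Xi^2)^{-1/2}\gg p^{r/2}\Lambda(r)^{1/2}.
\]
We sum \eqref{khin} over $y$ and use $N(t)\ll p^rn$ to get
\begin{equation}\label{mean}
\E\,\tilde d(t)\gg p^{-r/2}\Lambda(r)^{1/2}\ge p^{-s/2}.
\end{equation}

\medskip\noindent\emph{Step 4: concentration.}
Changing the $i$-th edge changes $\tilde d(t)$ by at most $\kappa_i=\sum_k(q_{\alpha_i}(k)+q_{\beta_i}(k))$. Since $\kappa_i\le2p^{-R}$ and $\sum_i\kappa_i=1$, the Efron--Stein inequality gives $\operatorname{Var}\tilde d(t)\le p^{-R}$. For $R$ large in terms of $s$, Chebyshev's inequality and \eqref{mean} then show that, with probability at least $1/2$, we have $\tilde d(t)\ge\frac12\E\,\tilde d(t)$ at all $s+1$ times $t$. Together with Steps 1 and 2, this proves the lemma.
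\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Given $s\ge1$, choose a branch with $\Lambda(\lceil s/2\rceil)\gg s$ by Lemma \ref{gadget}, and apply Lemma \ref{plant}. We claim that the resulting graphs satisfy
\[
d(t)\ge c\sqrt s\,p^{-s/2}\qquad\text{for all }t\le\lfloor L\rfloor+s,
\]
with $c=c(d)>0$. Write $t=\lfloor L\rfloor+r$. For $s/2\le r\le s$, use $\Lambda(r)\gg s$. For $0\le r<s/2$, use $\Lambda(r)\ge1$ and $p^{-r/2}\ge p^{-s/4}$. For $r<0$, \eqref{trivial} gives $d(t)\ge1/4$.

Now take $s=\lfloor2\log_p\eps^{-1}+\log_p\log\eps^{-1}-C'\rfloor$, where $C'$ satisfies $c^2p^{C'}>\log p$. For small $\eps$ we have $s\ge\log_p\eps^{-1}$, and hence $c\sqrt s\,p^{-s/2}>\eps$. So $t_{mix}(\eps)>\lfloor L\rfloor+s$. The remaining $\eps\le1/e$ are bounded below in terms of $d$. For these, the theorem follows from the bound $t_{mix}(\eps)\ge L-2$ given by \eqref{trivial}, after increasing $C$.
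\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} M. Ab\'ert, Y. Glasner and B. Vir\'ag, The measurable Kesten theorem, \emph{Ann. Probab.} 44 (2016), 1601--1646.

\bibitem{ABLS} N. Alon, I. Benjamini, E. Lubetzky and S. Sodin, Non-backtracking random walks mix faster, \emph{Commun. Contemp. Math.} 9 (2007), 585--603.

\bibitem{AW} N. Alon and F. Wei, The limit points of the top and bottom eigenvalues of regular graphs, preprint, 2023.

\bibitem{Al} D. J. Altschuler, Long-range expanders: construction and cutoff, arXiv:2609.14945.

\bibitem{Ba} H. Bass, The Ihara--Selberg zeta function of a tree lattice, \emph{Internat. J. Math.} 3 (1992), 717--797.

\bibitem{BHY} R. Bauerschmidt, J. Huang and H.-T. Yau, Local Kesten--McKay law for random regular graphs, \emph{Comm. Math. Phys.} 369 (2019), 523--636.

\bibitem{CS} P. Csikv\'ari and B. Szegedy, On Sidorenko's conjecture for determinants and Gaussian Markov random fields, arXiv:1801.08425.

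\bibitem{DSV} G. Davidoff, P. Sarnak and A. Valette, \emph{Elementary Number Theory, Group Theory, and Ramanujan Graphs}, Cambridge University Press, 2003.

\bibitem{DM} D. Dong and T. McKenzie, Arbitrary spectral edge of regular graphs, arXiv:2412.09570.

\bibitem{Ga} F. Garbe, An improved Moore bound for girths seven and eleven, arXiv:2611.26037.

\bibitem{HMY} J. Huang, T. McKenzie and H.-T. Yau, Ramanujan property and edge universality of random regular graphs, arXiv:2412.20263.

\bibitem{Ka} N. Kahale, Eigenvalues and expansion of regular graphs, \emph{J. ACM} 42 (1995), 1091--1106.

\bibitem{LP} E. Lubetzky and Y. Peres, Cutoff on all Ramanujan graphs, \emph{Geom. Funct. Anal.} 26 (2016), 1190--1216.

\bibitem{LS} E. Lubetzky and A. Sly, Cutoff phenomena for random walks on random regular graphs, \emph{Duke Math. J.} 153 (2010), 475--510.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988), 261--277.

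\bibitem{NS} E. Nestoridi and P. Sarnak, Bounded cutoff window for the non-backtracking random walk on Ramanujan graphs, \emph{Combinatorica} 43 (2023), 367--384; arXiv:2103.15176.

\bibitem{SZ} P. Sarnak and N. Zubrilina, Convergence to the Plancherel measure of Hecke eigenvalues, arXiv:2201.03523.

\end{thebibliography}
\end{document}
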